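# The area under the Brownian storage graph: a short proof of the tail asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendarczyk, Dębicki and Mandjes found the tail asymptotics of the area under stationary reflected Brownian motion on three timescales. We derive their intermediate and long timescale theorems together from one explicit, non-asymptotic inequality. The area is the supremum of a Gaussian process indexed by partitions of the time interval. After a normalisation, the variances and the expected supremum can each be bounded in a few lines, and the Borell–TIS inequality gives the sharp exponent. We also prove the exact asymptotics on the short timescale, so all three tail theorems are covered.

## 1. Introduction

Let $B$ be a two-sided standard Brownian motion with $B(0)=0$. For a drain rate $b>0$ and a horizon $T>0$, put

$$
Q_b(t)=\sup_{s\le t}\big(B(t)-B(s)-b(t-s)\big),\qquad A_b(T)=\int_0^T Q_b(t)\,dt .
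$$

We use the classical fact that $\mathbb P(Q_b(t)>x)=e^{-2bx}$ for $x\geq 0$. In particular,

$$
\mathbb E A_b(T)=\frac{T}{2b}. \tag{1}
$$

Fix $c>0$ and write $Q=Q_c$ and $A=A_c$. For $u>0$ define

$$
f_u(h)=\frac{2cu}{h}+\frac{c^2h}{3},\qquad \varphi(T,u)=\min_{0<h\le T}f_u(h).
$$

The minimum is attained at $h_*=\min\{T,\sqrt{6u/c}\}$, so

$$
\varphi(T,u)=
\begin{cases}
\frac23\sqrt6\,c\sqrt{cu}, & T>\sqrt{6u/c},\\[2pt]
2cu/T+c^2T/3, & T\le\sqrt{6u/c}.
\end{cases}
$$

### Known results

The following statement comprises Theorems 1, 2 and 3 of [2].

**Theorem A (Arendarczyk, Dębicki and Mandjes).** *Let $u\to\infty$.*

(i) *If $T=T(u)=o(\sqrt u)$, then*
$$\mathbb P(A(T)>u)=(1+o(1))\exp\Big(-\frac{2cu}{T}-\frac{c^2T}{3}\Big).$$

(ii) *For all $\tau,M>0$,*
$$u^{-1/2}\log\mathbb P\big(A(\tau\sqrt u)\ge Mu\big)\to-\varphi(\tau,M).$$

(iii) *If $\sqrt u=o(T(u))$ and $T(u)=o(u)$, then for all $M>0$,*
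$$u^{-1/2}\log\mathbb P\big(A(T(u))>Mu\big)\to-\tfrac23\sqrt6\,c\sqrt{cM}.$$

The remaining theorem of [2] is a separate Laplace transform identity and is not considered here.

Most of the work in [2] goes into (ii) and (iii). The proof of (ii) uses a many-sources rescaling, Schilder's theorem, a proof that a set of paths is closed, a rearrangement of idle periods, and a discretisation of $Q(0)$. The proof of (iii) uses (ii) and a decomposition into surrogate busy periods. It then needs Borell's inequality for a single period, a Chernoff bound for the number of periods, and the big-jump theorem of Denisov, Dieker and Shneer [10].

Related results are known for reflected random walks [4, 11], the M/M/1 queue [5], light-tailed Lévy input [6], and Langevin diffusions [3]. They treat other or more general models, and several allow horizons proportional to $u$, which we do not address. The recent treatments [3, 4] also combine regeneration cycles, sample-path large deviations and heavy-tailed sums. I know of no earlier proof of (ii) and (iii) that avoids these tools.

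### What is new

We prove the following bound, which contains (ii) and (iii).

**Theorem B.** *For all $c,T,u>0$,*

$$
\tfrac12\,e^{-\varphi(T,u)}\;\le\;\mathbb P(A(T)>u)\;\le\;\mathbb P(A(T)\ge u)\;\le\;
\exp\bigg\{-\Big(1-\sqrt{\tfrac{2T}{cu}}\Big)_+^{2}\,\varphi(T,u)\bigg\}.
$$

*Proof of Theorem A(ii) and (iii) from Theorem B.* Apply Theorem B at level $Mu$. In both cases $T/u\to0$ and $\varphi(T,Mu)\to\infty$, so the logarithm of the probability is $-(1+o(1))\varphi(T,Mu)$. In case (ii), $\varphi(\tau\sqrt u,Mu)=\sqrt u\,\varphi(\tau,M)$. In case (iii), $\varphi(T(u),Mu)=\frac23\sqrt6\,c\sqrt{cMu}$ for large $u$. ∎

Theorem B also gives error terms for the logarithm of the probability: $O(u^{1/4})$ in (ii) and $O(\sqrt{T(u)})$ in (iii).

The new part is the upper bound, proved in Section 2. Dividing a Gaussian process by its boundary and applying Borell's inequality is a standard device (see, for example, [9]), and [2, Lemma 6] uses it for one busy period. We apply it to the whole area at once, which makes all the other steps listed above unnecessary. Sections 3 and 4 are streamlined versions of the elementary arguments in [2, Section 3]. No result of [2] is assumed.

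The one general tool is the Borell–TIS inequality [7, 8], [1, Theorem 2.1.1]. Its standard short proof is recalled in the Appendix.

**Borell–TIS inequality.** *Let $Z$ be the supremum of a countable family of centred, jointly Gaussian variables, each of variance at most $\sigma^2$. If $\mathbb EZ\le m<\infty$, then*
$$\mathbb P(Z\ge m+x)\le e^{-x^2/(2\sigma^2)}\qquad\text{for all }x\ge0 .$$

## 2. The upper bound

### Step 1. The area is a Gaussian supremum

An *index* $\pi$ consists of a rational number $a\ge0$ and a partition $0=t_0<t_1<\dots<t_n=T$, where $n\ge1$ and the interior points are rational. There are countably many indices. Put $h_i=t_i-t_{i-1}$, $s_1=-a$, and $s_i=t_{i-1}$ for $i\ge2$. One may think of $s_i$ as a guess for the last time the queue was empty. Define

$$
G_\pi=\sum_{i=1}^n\int_{t_{i-1}}^{t_i}\big(B(t)-B(s_i)\big)\,dt,\qquad
\ell_\pi=\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t-s_i)\,dt .
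$$

We claim that, for every $b>0$,

$$
A_b(T)=\sup_\pi\,(G_\pi-b\ell_\pi). \tag{2}
$$

Let $X(t)=B(t)-bt$. Then $Q_b(t)=X(t)-\inf_{s\le t}X(s)$, and so

$$
G_\pi-b\ell_\pi=\sum_i\int_{t_{i-1}}^{t_i}\big(X(t)-X(s_i)\big)\,dt\le A_b(T).
$$

Conversely, let $F$ be a finite set of rationals in $(-\infty,T)$ containing $0$. On $[0,T)$, the function $\mu_F(t)=\min\{X(s):s\in F,\ s\le t\}$ is a step function. It starts at a value $X(-a)$ with $-a\in F$ and $a\geq0$. Each of its jump times $t_i$ lies in $F$, and the new value there is $X(t_i)$. Hence $\int_0^T(X-\mu_F)\,dt=G_\pi-b\ell_\pi$ for some index $\pi$. As $F$ increases to the set of all rationals below $T$, continuity of $X$ gives $X-\mu_F\uparrow Q_b$. Monotone convergence proves (2).

Now put

$$
Z=\sup_\pi\frac{G_\pi}{u+c\ell_\pi}.
$$

If $Z<1$, then $G_\pi-c\ell_\pi\le Zu$ for every $\pi$, and (2) gives $A(T)\le Zu<u$. Therefore

$$
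\mathbb P(A(T)\ge u)\le\mathbb P(Z\ge1). \tag{3}
$$

### Step 2. The mean of $Z$

We use (2) with a different drain rate. For any $b>0$ and every $\pi$,

$$
\frac{G_\pi}{u+c\ell_\pi}\le\frac{A_b(T)+b\ell_\pi}{u+c\ell_\pi}\le\frac{A_b(T)}{u}+\frac bc .
$$

By (1), $\mathbb EZ\le T/(2bu)+b/c$. Choosing $b=\sqrt{cT/(2u)}$ gives

$$
\mathbb EZ\le m:=\sqrt{\frac{2T}{cu}} . \tag{4}
$$

### Step 3. The variances

The variable $G_\pi$ is the sum of the independent variables $-h_1B(-a)$ and $\int_{t_{i-1}}^{t_i}(B(t)-B(t_{i-1}))\,dt$ for $1\le i\le n$. Since $\operatorname{Var}\int_0^hB(t)\,dt=h^3/3$, we have

$$
v_\pi:=\operatorname{Var}G_\pi=ah_1^2+\frac13\sum_ih_i^3,\qquad
\ell_\pi=ah_1+\frac12\sum_ih_i^2 .
$$

Let $h=\max_ih_i\in(0,T]$. Then

$$
h\ell_\pi-v_\pi=ah_1(h-h_1)+\sum_ih_i^2\Big(\frac h2-\frac{h_i}3\Big)\ge\frac{h^3}6,
$$

because every term is nonnegative and a longest interval contributes $h^3/6$. Using $(x+y)^2\ge4xy$, we obtain

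$$
(u+c\ell_\pi)^2\ge\Big(u+\frac{ch^2}6+\frac{cv_\pi}h\Big)^2
\ge4\Big(u+\frac{ch^2}6\Big)\frac{cv_\pi}h=2v_\pi f_u(h).
$$

Since $f_u(h)\ge\varphi(T,u)$, it follows that

$$
\operatorname{Var}\frac{G_\pi}{u+c\ell_\pi}\le\frac1{2\varphi(T,u)}\qquad\text{for every }\pi. \tag{5}
$$

If $m\ge1$, the upper bound in Theorem B is trivial. If $m<1$, then (3), (4), (5) and the Borell–TIS inequality with $x=1-m$ give

$$
\mathbb P(A(T)\ge u)\le e^{-(1-m)^2\varphi(T,u)} .\qquad\blacksquare
$$

## 3. The lower bound

From now on let $X(t)=B(t)-ct$, so that $Q(0)=-\inf_{s\le0}X(s)$. For $h>0$, consider the area without reflection,

$$
L_h=\int_0^h\big(Q(0)+X(t)\big)\,dt=hQ(0)+Y-\frac{ch^2}2,\qquad Y=\int_0^hB(t)\,dt\sim N(0,h^3/3).
$$

The variable $hQ(0)$ is exponential with rate $\theta=2c/h$. It depends only on $(B(s))_{s\le0}$, so it is independent of $Y$. With $w=u+ch^2/2$, we thus have $\mathbb P(L_h>u\mid Y)=\min\{1,e^{\theta(Y-w)}\}$. Hence

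$$
\mathbb E\big[e^{\theta(Y-w)}\mathbf 1_{\{Y\le w\}}\big]\le\mathbb P(L_h>u)\le\mathbb E\,e^{\theta(Y-w)} .
$$

The right side equals $\exp(\theta^2h^3/6-\theta w)=e^{-f_u(h)}$. Tilting the law of $Y$ by $e^{\theta Y}$ keeps its variance and moves its mean to $\theta h^3/3=2ch^2/3$, which evaluates the left side. With $\Phi$ the standard normal distribution function, we get

$$
\Phi\bigg(\frac{u-ch^2/6}{\sqrt{h^3/3}}\bigg)\,e^{-f_u(h)}\le\mathbb P(L_h>u)\le e^{-f_u(h)} . \tag{6}
$$

For $t\ge0$ we have $Q(t)\ge0$ and $Q(t)\ge Q(0)+X(t)$. Therefore $A(T)\ge L_h$ whenever $h\le T$. Take $h=h_*$. Then $f_u(h)=\varphi(T,u)$ and $ch^2/6\le u$, so the factor $\Phi(\cdot)$ in (6) is at least $1/2$. This gives $\mathbb P(A(T)>u)\ge\frac12e^{-\varphi(T,u)}$ and completes the proof of Theorem B. ∎

## 4. Exact asymptotics on the short timescale

It remains to prove Theorem A(i). Here $\varepsilon:=T^2/u\to0$ and $u/T\to\infty$. For $h=T$, the argument of $\Phi$ in (6) equals $\sqrt3\,(1-c\varepsilon/6)\,u^{1/4}\varepsilon^{-3/4}$, which tends to infinity. Hence

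$$
\mathbb P(L_T>u)=(1+o(1))\,e^{-f_u(T)} .
$$

We always have $A(T)\ge L_T$, with equality if $\min_{[0,T]}X\ge\inf_{s\le0}X(s)$. In the opposite case, for all $t\in[0,T]$,

$$
Q(t)\le X(t)-\min_{[0,T]}X\le2\max_{[0,T]}|B|+cT .
$$

The reflection principle gives $\mathbb P(\max_{[0,T]}|B|>x)\le2e^{-x^2/(2T)}$ for $x\ge0$. So, once $c\varepsilon<1$,

$$
0\le\mathbb P(A(T)>u)-\mathbb P(L_T>u)
\le\mathbb P\Big(2\max_{[0,T]}|B|>\frac uT-cT\Big)
\le2\exp\Big\{-\frac uT\cdot\frac{(1-c\varepsilon)^2}{8\varepsilon}\Big\}.
$$

Since $f_u(T)=(u/T)(2c+c^2\varepsilon/3)$, the last bound is $o(e^{-f_u(T)})$. This proves Theorem A(i). ∎

## Appendix. Proof of the Borell–TIS inequality

This is the classical stochastic calculus argument, which goes back to [8].

Suppose first that the family is finite. Then $Z$ has the law of $H(W_1)$, where $W$ is a standard Brownian motion in some $\mathbb R^d$ and $H(y)=\max_j\langle\alpha_j,y\rangle$ with $|\alpha_j|\le\sigma$. The function $U(t,y)=\mathbb EH(y+W_{1-t})$ is smooth for $t<1$ and solves the backward heat equation. Also $|\nabla U|\le\sigma$, because $H$ is $\sigma$-Lipschitz. By Itô's formula,

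$$
H(W_1)-\mathbb EH(W_1)=\int_0^1\nabla U(t,W_t)\cdot dW_t .
$$

This integral has quadratic variation at most $\sigma^2$. The exponential supermartingale therefore gives $\mathbb Ee^{\lambda Z}\le e^{\lambda m+\lambda^2\sigma^2/2}$ for all $\lambda\ge0$. Monotone convergence extends the bound to countable families. Markov's inequality with $\lambda=x/\sigma^2$ finishes the proof. ∎
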